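\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbf R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\RR}{{\mathcal R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{Partial contractors and the cost of counting homomorphisms
from graphs of small width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
For every graph $H$ we determine the least number $c$ such that the
homomorphisms from a graph of treewidth $w$ into $H$ can be counted in
time $c^w$ times a polynomial, assuming the counting Strong Exponential
Time Hypothesis. We do the same for cutwidth and for clique-width. For
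treewidth and cutwidth, $H$ may carry arbitrary nonnegative rational
weights.

The proof develops the contractors of Lov\'asz and Szegedy. We show that
$H$ has a product decomposition in which each factor can be contracted,
and constrained in any other way, without affecting the other factors.
\end{abstract}

\section{Introduction and results}

Dynamic programming counts the $q$-colorings of a graph of treewidth $w$
in $q^w$ steps, up to a polynomial factor. Lokshtanov, Marx and Saurabh
\cite{LMS} proved that for $q\ge3$ the base $q$ cannot be lowered unless
the Strong Exponential Time Hypothesis fails. The same algorithm computes
the number $\hom(G,H)$ of homomorphisms into any graph $H$, with base
$|V(H)|$ \cite{DST}. This can be wasteful. The categorical product
$K_3\times K_3$ has nine nodes, but
$\hom(G,K_3\times K_3)=\hom(G,K_3)^2$. What is the best base for a given
$H$?

Focke, Marx and Rz\k{a}\.zewski \cite{FMR} found the answer when every
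node of $G$ comes with a list of permitted images. Their lower bound does
not survive the removal of the lists: for $K_3\times K_3$ their base is
$9$. For deciding whether a homomorphism exists, Okrasa and
Rz\k{a}\.zewski \cite{OR} found the base when $H$ is a projective core;
their extension to all $H$ depends on two conjectures about projective
graphs. Such lower bounds carry over to counting, but they give nothing
when $H$ is bipartite or has a loop. The decision problem for clique-width
is in a similar state \cite{La,GHKOS}. For cutwidth there are tight bounds
for counting colorings \cite{GMNS}, and partial results for the decision
problem \cite{GMNPR}. To our knowledge, the counting problem for general
$H$, without lists, has been open for each of these widths. We settle all
three cases.

The starting point is the work of Lov\'asz and Szegedy \cite{LSz}. They
showed that identifying two nodes can be simulated by a linear combination
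of series-parallel graphs, which they call a {\it contractor}. Their proof
plays entrywise multiplication of matrices (parallel connection) against
matrix multiplication (series connection). We apply these two operations
to the entrywise logarithms of the matrices. This produces a matrix
algebra whose simple summands correspond to the factors of $H$, and it
gives a contractor for each factor separately.

\subsection{Homomorphism functions}

A {\it weighted graph} $H$ has positive rational nodeweights $\alpha_i$
and nonnegative rational edgeweights $\beta_{ij}=\beta_{ji}$, with loops
allowed. Put $q=|V(H)|$. For a simple graph $G$, let
\[
\hom(G,H)=\sum_{\phi:\,V(G)\to V(H)}\ \prod_{v\in V(G)}\alpha_{\phi(v)}
\prod_{uv\in E(G)}\beta_{\phi(u)\phi(v)}.
\]
Isolated nodes of $G$ contribute a known factor. So we assume that $G$ has
none, and that $\beta$ has no zero row.

Call two nodes of $H$ {\it parallel} if their rows in $\beta$ are
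proportional, and let $D$ be the set of parallel classes. With
$\gamma_i=\sum_j\alpha_j\beta_{ij}$, define for $x,y\in D$ and $d\ge0$
\[
A(x,y)=\frac{\beta_{ij}}{\gamma_i\gamma_j}\quad(i\in x,\ j\in y),
\qquad
\mu_d(x)=\sum_{i\in x}\alpha_i\gamma_i^d .
\]
The matrix $A$ is well defined, and its rows are nonzero and pairwise
nonproportional. We have
\begin{equation}\label{REDUCED}
\hom(G,H)=\sum_{\sigma:\,V(G)\to D}\ \prod_{v}\mu_{\deg(v)}(\sigma(v))
\prod_{uv\in E(G)}A(\sigma(u),\sigma(v)).
\end{equation}
A pendant node contributes a factor $1$ to this sum, because
\begin{equation}\label{LEAF}
\sum_y A(x,y)\mu_1(y)=1 .
\end{equation}

\subsection{Factorizations}

The positive entries of $A$ define a graph on $D$. Let $C$ be a connected
component of it. If $C$ is bipartite, its {\it sides} $X,Y$ are its two
color classes. Otherwise it has the single side $X=Y=C$.

A {\it factorization} of $C$ consists of identifications
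\[
X=X_1\times\dots\times X_J,\qquad Y=Y_1\times\dots\times Y_J
\]
(the same one if $X=Y$) with two properties. First,
\[
A(x,y)=\prod_j A_j(x_j,y_j)\qquad(x\in X,\ y\in Y)
\]
for some nonnegative matrices $A_j$, called the {\it factors}. Second, on
each side every $\mu_d$ is a {\it product function}, that is, a product of
functions of single coordinates. All these factors and functions can be
taken rational. If $X=Y$, then each $A_j$ is symmetric. There is always
the trivial factorization, with $J=1$.

The {\it size} of $A_j$ is $\max(|X_j|,|Y_j|)$. A {\it biclique} of $A_j$
is a pair of nonempty sets $U\subseteq X_j$, $U'\subseteq Y_j$ such that
$A_j$ is positive on $U\times U'$. Let $c(H)$ be the least integer such
that every component has a factorization whose factors have size at most
$c(H)$. Define $r(H)$ in the same way using the rank of the factors, and
$s(H)$ using their number of maximal bicliques. By Lemma \ref{FINITE},
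these three numbers can be computed from $H$.

We have $c(H)=1$ exactly when all sides are singletons. These are the
polynomial time cases in the dichotomies of Dyer and Greenhill \cite{DG}
and of Bulatov and Grohe \cite{BG}.

\subsection{The optimal bases}

The {\it cutwidth} of an ordering of $V(G)$ is the largest number of edges
leaving an initial segment. A {\it clique-width expression} of width $w$
builds $G$ from single nodes, using $w$ labels, by three operations:
disjoint union, replacing one label by another, and joining all nodes with
one label to all nodes with another label.

The graph $H$ is fixed. The input is $G$ together with a tree
decomposition, path decomposition, ordering or expression of width $w$. An
algorithm has {\it base} $\theta\ge1$ if it computes $\hom(G,H)$ in time
$\theta^w$ times a polynomial in the input size.

\begin{theorem}\label{UPPER}
For every weighted graph $H$ there is an algorithm with base $c(H)$ for
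treewidth, and one with base $r(H)$ for cutwidth. If all edgeweights are
$0$ or $1$, there is one with base $s(H)$ for clique-width.
\end{theorem}

These algorithms apply known methods to each factor. Our main result is
that they cannot be improved. We use the counting version \#SETH of the
hypothesis of Impagliazzo and Paturi \cite{IP}: for every $\delta>0$ there
is a $k$ such that the satisfying assignments of $k$-CNF formulas in $N$
variables cannot be counted in time $O((2-\delta)^N)$. It is implied by
the usual decision version.

\begin{theorem}\label{LOWER}
Assume \#SETH, and let $H$ be any weighted graph. Then no algorithm has

{\rm(a)} base less than $c(H)$ for pathwidth, or for treewidth;

{\rm(b)} base less than $r(H)$ for cutwidth;

{\rm(c)} base less than $s(H)$ for clique-width.

\noindent This remains true if the degrees of $G$ are bounded by a
suitable constant depending only on $H$.
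\end{theorem}

\subsection{Networks and partial contractors}\label{NETWORKS}

The weight of a node in (\ref{REDUCED}) changes when a graph is attached
to it. We therefore work in a model with fixed nodeweights, and return to
graphs in Lemma \ref{GRAPHS}. Fix an integer $\kappa\ge1$ such that the
$\kappa$-th entrywise power $K$ of $A\diag(\mu_2)A$ is positive definite
(see Lemma \ref{SCHUR}). Put $\omega=\mu_{2\kappa}$ and
$\Omega=\diag(\omega)$. The {\it basic functions} are
\[
\nu_d=\mu_{2\kappa+d}/\omega\qquad(0\le d\le q^2)
\]
and
\[
L_p(x^1,\dots,x^p,y^1,\dots,y^p)=
\prod_{a=1}^p\nu_p(x^a)\nu_p(y^a)\prod_{a,b=1}^pA(x^a,y^b)
\qquad(1\le p\le q).
\]

A {\it network} $N$ consists of a finite set $V$ of nodes and a list of
{\it constraints}. A constraint is a function $f:D^k\to\R$ together with a
tuple $(v_1,\dots,v_k)$ of nodes. We set
\[
\val(N)=\sum_{\sigma:\,V\to D}\ \prod_{v\in V}\omega(\sigma(v))
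\prod_{\text{constraints}}f(\sigma(v_1),\dots,\sigma(v_k)).
\]
The network is {\it basic} if all its functions are basic.

A $k$-labeled {\it gadget} is a basic network with $k$ labeled nodes, in
which an argument of a constraint may also be a constant from $D$. It
defines a function on $D^k$: fix the values at the labeled nodes, omit
their weights, and sum over the other nodes. The positive rational
multiples of these functions are the {\it gadget functions}.

We call $f:D^k\to\R$ {\it attainable} if every real polynomial on
$\R^{D^k}$ that vanishes at all gadget functions also vanishes at $f$. A
function given only on a product of sides is extended by $0$.

\begin{theorem}\label{PARTIAL}
Every component has a factorization with the following property. Let
$S^1,\dots,S^k$ be sides of the component, and let $1\le j\le J$. Then
every real function on $S^1\times\dots\times S^k$ that depends only on the
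$j$-th coordinates of its arguments is attainable.
\end{theorem}

In particular, the indicator of $x_j=y_j$ is attainable. It is a
{\it partial contractor}: it identifies two nodes in the $j$-th factor and
leaves them independent in all the others.

\section{Examples}

\subsection{Indecomposable graphs}

Let $H$ be unweighted, connected and nonbipartite, with no two nodes
having the same neighborhood. A factorization then writes $H$ as a
categorical product. So if $H$ is not a product of two smaller graphs,
then $c(H)=|V(H)|$, and $r(H)$ is the rank of its adjacency matrix.

For $K_q$ with $q\ge3$ the triple $(c,r,s)$ is $(q,q,2^q-2)$, in agreement
with \cite{LMS,GMNS,La}. For the Petersen graph it is $(10,10,20)$. For an
edge with a loop at one end, which counts independent sets, it is
$(2,2,2)$.

\subsection{Bipartite graphs}

The path with five nodes has sides of sizes $3$ and $2$, and its triple is
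$(3,2,3)$. For the $6$-cycle we get $(3,3,6)$. In both cases the decision
problem is solvable in polynomial time.

\subsection{The role of twins}

For $K_3\times K_3$ the triple is $(3,3,6)$. Now add a tenth node, with
the same neighbors as one of the old nodes. Then $\mu_0$ has eight values
equal to $1$ and one equal to $2$, so it is not a product function on a
$3\times3$ array. The triple becomes $(9,9,36)$. With lists, on the other
hand, adding a twin does not change the base \cite{FMR}.

\subsection{Coupled Ising models}

Let $V(H)=\{0,1\}^2$, with nodeweights $1$, and let $a,b>1$ and
$\lambda\ge1$. Give a pair of nodes the weight $ab\lambda$, $a$, $b$ or
$1$, according as they agree in both coordinates, only the first, only the
second, or neither. This is the Ashkin--Teller model. For $\lambda=1$ we
have $c(H)=r(H)=2$. For $\lambda>1$ the matrix is positive definite, and
no row can be arranged as a $2\times2$ array of rank $1$. Hence
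$c(H)=r(H)=4$.

\section{General facts about attainable functions and contractors}

An {\it exponential sum} is a function $t\mapsto\sum_\lambda
c_\lambda\lambda^t$ with finitely many distinct bases $\lambda>0$. If
there are at most $m$ bases, then the values at $m$ consecutive integers
determine the coefficients, by a Vandermonde system.

\begin{lemma}\label{FINITE}
Let a side be identified with a product of sets. If $\mu_d$ is a product
function on it for $q^2$ consecutive values of $d$, then it is one for all
$d\ge0$.
\end{lemma}

\begin{proof}
A positive function $\mu$ is a product function if and only if
$\mu(x)\mu(y)-\mu(x')\mu(y')=0$ whenever $x',y'$ arise from $x,y$ by
exchanging one coordinate. For $\mu=\mu_d$, the left side is an
exponential sum in $d$ with bases among the numbers $\gamma_i\gamma_{i'}$.
\end{proof}

The next lemma is the Cauchy--Schwarz step behind the series-parallel
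contractor of \cite{LSz}; see also \cite{DG,GCD}.

\begin{lemma}\label{SCHUR}
If $M$ is the Gram matrix of nonzero, pairwise nonproportional vectors,
then all sufficiently high entrywise powers of $M$ are positive definite.
\end{lemma}

\begin{proof}
We may scale the vectors to unit length. The off-diagonal entries then
have absolute value less than $1$, so the powers tend to the identity
matrix.
\end{proof}

\begin{lemma}\label{CLOSURE}
Attainable functions are closed under real scalar multiples, pointwise
products, permuting variables, adding a dummy variable, substituting a
constant, and summing over a variable with weights $\omega$. If $f\ge0$ is
attainable and $t\in\R$, then so is the function equal to $f^t$ on the
support of $f$ and to $0$ elsewhere.
\end{lemma}

\begin{proof}
The attainable functions form the Zariski closure of the gadget functions,
and the positive rationals are Zariski dense in $\R$. This gives scalar
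multiples. The other operations in the first sentence are polynomial maps
preserving gadget functions, so they preserve the closure. Finally, a
polynomial evaluated at $f^t$ is an exponential sum in $t$. If it vanishes
for all positive integers $t$, then it vanishes identically.
\end{proof}

Next we show that attainable functions can be used in reductions, and that
parallel copies of finitely many gadgets suffice for this.

\begin{lemma}\label{INTERPOL}
Let $\Phi:D^k\to\mathbf Q$ be attainable. There are gadgets
$F_1,\dots,F_b$ such that the value of any network with rational
constraints can be computed in polynomial time from the values of
polynomially many networks of the following form. Every constraint with
function $\Phi$ is replaced by $n_l$ copies of $F_l$, for $l=1,\dots,b$,
all attached at the nodes of that constraint. The numbers $n_l$ are
polynomially bounded.
\end{lemma}

\begin{proof}
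For every set $U$ that is the support of a gadget function on $D^k$,
choose a nonempty finite family of gadget functions with support $U$. Do
this so that their logarithms span the same subspace of $\R^U$ as the
logarithms of all gadget functions with support $U$. Let $g_1,\dots,g_b$
be all the chosen functions, and $F_1,\dots,F_b$ their gadgets.

For a vector $a$ of nonnegative integers indexed by $D^k$, write
$f^a=\prod_xf(x)^{a_x}$. We claim that
\begin{equation}\label{MONOMIAL}
g_l^a=g_l^{a'}\ \text{ for all } l\quad\Longrightarrow\quad
\Phi^a=\Phi^{a'}.
\end{equation}
Let $g$ be a gadget function with support $U$. A chosen function with this
support shows that $a$ is supported in $U$ if and only if $a'$ is. If
neither is, then $g^a=g^{a'}=0$. If both are, then $g^a=g^{a'}$ follows by
taking logarithms. So the polynomial $f^a-f^{a'}$ vanishes at all gadget
functions, and hence at $\Phi$.

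Suppose that $\Phi$ occurs $m$ times. If we replace it by $f$, the value
of the network becomes $\sum_{|a|=m}c_af^a$, where the $c_a$ do not depend
on $f$. The number $M$ of terms is polynomial in $m$. By (\ref{MONOMIAL})
and Lagrange interpolation, we can compute a polynomial $Q$ of degree less
than $M$ with $Q(g_1^a,\dots,g_b^a)=\Phi^a$ for all these $a$. The
networks in the statement give, up to known scalars, the numbers
$\sum_ac_a\prod_l(g_l^a)^{n_l}$ for $0\le n_l<M$. Combining them with the
coefficients of $Q$ gives $\sum_ac_a\Phi^a$.
\end{proof}

Constants are removed by a standard idempotent argument (cf.\ \cite{LL}).

\begin{lemma}\label{CONSTANTS}
Let $N$ be a basic network with constants. Replace each constant $x\in D$,
wherever it occurs, by one new node $v_x$. Then $\val(N)$ is a fixed
rational linear combination of the values of networks obtained from this
one by attaching fixed constant-free gadgets at the nodes $v_x$.
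\end{lemma}

\begin{proof}
Consider the functions on $D^D$ defined by constant-free gadgets with
labeled nodes $v_x$ $(x\in D)$. Let $E$ be the set of maps $\psi\in D^D$
that none of them distinguishes from the identity map. Their rational span
is an algebra containing $1$, so it contains the indicator of $E$.
Attaching the corresponding combination of gadgets gives
$\val(N)\sum_{\psi\in E}\prod_x\omega(\psi(x))$. The sum here is a
positive constant.
\end{proof}

It remains to pass from networks to graphs while controlling the width. A
{\it layout} of a basic network is a list of its constraints, in which
some constraints with functions $L_p$ are declared {\it links}. A link is
entered as two separate items: its {\it first half} (the first $p$
arguments), and later its {\it second half}. We require that an occurrence
of a node in a first half is the last occurrence of that node. At a gap of
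the list, a node is {\it live} if it occurs on both sides of the gap, and
a link is {\it open} if the gap separates its halves.

In the following lemma we split each node into a chain of copies held
together by contractors. The interpolation to length zero, and the
treatment of the weights $\mu_d$, follow Govorov, Cai and Dyer \cite{GCD},
who use cycles instead of chains.

\begin{lemma}\label{GRAPHS}
Let $N$ be a basic network without constants. Suppose that it is given
with a layout having at most $\ell$ live nodes and at most $n$ open links
at every gap. Then $\val(N)$ can be computed in polynomial time from the
numbers $\hom(G_t,H)$, for polynomially many simple graphs $G_t$ of
maximum degree at most $2\kappa+q^2$. For each $G_t$ we can construct

{\rm(a)} a path decomposition of width $\ell+O(1)$, if there are no links;

{\rm(b)} an ordering of cutwidth $n+\kappa\ell+O(1)$, if all links have
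$p=1$;

{\rm(c)} a clique-width expression of width $n+\ell+O(1)$.
\end{lemma}

\begin{proof}
Nodes occurring in no constraint contribute a known factor, and we discard
them. For every other node take one copy for each occurrence, in the order
of the layout. For a constraint $L_p$, put the graph $K_{p,p}$ on its
copies. For a constraint $\nu_d$, attach $d$ pendant nodes to its copy.
Join consecutive copies of a node by $t\ge1$ graphs $K_{2,\kappa}$ in
series, using the class of size two as the terminals. Finally, attach
$\kappa$ pendant nodes to the first copy of each node, and $\kappa$ more
to its last copy. This is $G_t$.

A copy with $d$ edges in its own constraint has degree $2\kappa+d$. So its
weight in (\ref{REDUCED}) is $\omega\nu_d$. Pendant nodes contribute $1$
by (\ref{LEAF}), and each chain contributes the matrix
\[
K_t=(K\Omega)^t\Omega^{-1}.
\]
Thus $\hom(G_t,H)$ is a homogeneous polynomial in the entries of $K_t$,
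with coefficients independent of $t$. Its degree $m$ is the number of
chains. Substituting $K_0=\Omega^{-1}$ forces all copies of a node to have
the same value, and cancels all but one of their factors $\omega$. The
result is $\val(N)$.

The matrix $K\Omega$ is similar to a positive definite matrix. Hence our
polynomial is an exponential sum in $t\ge0$, whose bases are products of
$m$ eigenvalues. There are at most $(m+1)^{|D|}$ of these, and they lie in
a fixed number field. So the value at $0$ can be recovered in polynomial
time from the values at $t=1,\dots,(m+1)^{|D|}$.

To bound the widths, insert the nodes of $G_t$ item by item. For each
occurrence, insert the chain leading to the new copy in its natural order,
then the copy, then its pendant nodes. Call an inserted node
{\it unfinished} if one of its neighbors is still missing. At any moment
the unfinished nodes are of three kinds:
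\begin{itemize}
\item the latest copies of at most $\ell$ live nodes, each missing at most
$\kappa$ neighbors;
\item the copies in the first halves of at most $n$ open links;
\item $O(1)$ nodes belonging to the current item or the current chain.
\end{itemize}
This gives (a) and (b). For (c), give each unfinished node its own label,
except that the copies in the first half of an open link share one label.
They can do so because they miss the same neighbors. All finished nodes
share one further label.
\end{proof}

\section{Homomorphism functions: proofs}

\subsection{Proof of Theorem \ref{PARTIAL}}

Fix a component $C$. The letters $S,T,S'$ denote its sides. We use Lemma
\ref{CLOSURE} throughout.

View $B=L_1$ as a matrix, and consider the gadget functions
$B_m=(B\Omega)^{m-1}B$. Since $\Omega^{1/2}B\Omega^{1/2}$ is symmetric,
$B_m$ and $B$ have the same kernel. So the rows of $B_m$ are nonzero and
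pairwise nonproportional, and $B_{2m}=B_m\Omega B_m$ is a Gram matrix of
these rows. For large $m$ and $x\in S$, the support of $B_{2m}(x,\cdot)$
is $S$. Hence the indicator of $S$ is attainable. This proves the theorem
if all sides are singletons, so assume that they are not. By Lemma
\ref{SCHUR}, there is also an attainable matrix $R_S$ on $S\times S$ that
is invertible and has positive entries.

Now we take logarithms. (Entrywise logarithms of gadget matrices are also
used by Cai and Tang \cite{CT} for the dichotomy on planar graphs; see
\cite{LM} for related work.) With exponentials taken entrywise, put
\[
\LL(S)=\{u\in\R^S:\ e^u\text{ is attainable}\},\qquad
\LL(S,T)=\{h\in\R^{S\times T}:\ e^h\text{ is attainable}\}.
\]
These are linear spaces containing the constants. In particular, they are
closed under limits and under differentiation with respect to a parameter.
The columns and rows of any $h\in\LL(S,T)$ lie in $\LL(S)$ and $\LL(T)$.
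Conversely, if $u\in\LL(S)$ and $u'\in\LL(T)$, then $u(x)+u'(y)$ lies in
$\LL(S,T)$.

Let $\pi$ be $\omega$, normalized to a probability distribution on each
side. For $u\in\LL(T)$, let $\pi_u$ be the distribution on $T$
proportional to $\pi e^u$. Call a matrix {\it centered} if all its rows
and columns have $\pi$-mean $0$. Subtracting means, we can write every
$h\in\LL(S,T)$ as
\begin{equation}\label{CENTER}
h(x,y)=h^\circ(x,y)+u(x)+u'(y),
\end{equation}
where $u\in\LL(S)$, $u'\in\LL(T)$, and $h^\circ\in\LL(S,T)$ is centered.

Let $\MM$ be the space of $C\times C$ matrices whose $S\times T$ block is
a centered element of $\LL(S,T)$ for all $S,T$. Such a matrix acts on
$\R^C$ by $(hv)(x)=\sum_yh(x,y)\pi(y)v(y)$. We give $\R^C$ the inner
product with weights $\pi$. Then the adjoint $h^*$ is the transpose of
$h$, and so it lies in $\MM$. We write $(v\otimes v')(x,y)=v(x)v'(y)$.

Let $h\in\LL(S,T)$, $h'\in\LL(T,S')$, $u\in\LL(T)$ and $a,b\in\R$. Series
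connection shows that
\begin{equation}\label{SERIES}
(x,z)\mapsto\log\sum_{y\in T}\pi(y)\exp\bigl(u(y)+ah(x,y)+bh'(y,z)\bigr)
\end{equation}
lies in $\LL(S,S')$. Applying $\partial_a\partial_b$ at $a=b=0$, we get
that
\begin{equation}\label{COV}
(x,z)\mapsto\Cov_{y\sim\pi_u}\bigl(h(x,y),h'(y,z)\bigr)
\end{equation}
lies in $\LL(S,S')$ as well. If $h$ and $h'$ are centered, then so is
(\ref{COV}), and for $u=0$ it is their product as operators. Thus $\MM$ is
an algebra.

Let $W$ be the sum of the ranges of the elements of $\MM$, and let $P$ be
the orthogonal projection onto $W$. If $h_1,\dots,h_m$ is a basis of
$\MM$, then $\sum_ih_ih_i^*$ is semidefinite with range $W$. Hence $P$ is
a polynomial without constant term in this operator, and $P\in\MM$. The
block structure gives $W=\bigoplus_SW^S$, where $W^S\subseteq\LL(S)$
consists of functions of mean $0$. The projection $P_S$ onto $W^S$ is a
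block of $P$, so it lies in $\MM$ too.

For $x\in S$, put $p_x=P(\cdot,x)\in W^S$. Then
$\langle v,p_x\rangle=v(x)$ for all $v\in W$. The points $p_x$ span $W^S$
and have $\pi$-mean $0$, so their affine hull is $W^S$. They are also
distinct. Indeed, if $p_x=p_{x'}$, then rows $x$ and $x'$ of
$(\log R_S)^\circ$ agree, since the columns of this matrix lie in $W$. The
same two rows of $R_S$ are then proportional, so $x=x'$.

For $u\in\LL(S)$, let $\Sigma_u$ be the covariance operator of the random
point $p_y$, where $y\sim\pi_u$. Taking $h=h'=P_S$ in (\ref{COV}) shows
that
\begin{equation}\label{SIGMA}
\Sigma_u\in\MM .
\end{equation}

\begin{claim}\label{BLOCKS}
There is an orthogonal decomposition $W=W_1\oplus\dots\oplus W_J$ such
that $\MM$ is spanned by the matrices $v\otimes v'$ with $v,v'$ in the
same $W_j$.
\end{claim}

\begin{proof}
Take an edge of the convex hull of $\{p_x:x\in S\}$, with direction vector
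$z$. Choose $v\in W^S$ such that $\langle v,\cdot\rangle$ attains its
maximum over this polytope exactly on that edge. As $t\to\infty$, the
distribution $\pi_{tv}$ tends to $\pi$ conditioned on $p_x$ lying on the
edge. So $\Sigma_{tv}$ tends to a positive multiple of $z\otimes z$, and
hence $z\otimes z\in\MM$.

The subspace $\MM z$ is invariant under $\MM$ and contains $z$. Since
$(hz)\otimes(h'z)=h(z\otimes z)h'^*$, the algebra $\MM$ contains all
operators on $\MM z$, extended by zero on the orthogonal complement. So
$\MM z$ is irreducible, and the projection onto it belongs to $\MM$. This
projection maps any other such subspace $\MM z'$ into $\MM z\cap\MM z'$.
Hence the two subspaces are equal or orthogonal.

The edge directions of a polytope span the direction space of its affine
hull, so the subspaces $\MM z$ span $W$. Let $W_1,\dots,W_J$ be the
distinct ones. Every element of $\MM$ preserves each $W_j$ and vanishes on
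$W^\perp$, which proves the claim.
\end{proof}

As $P_S\in\MM$, we have $W_j=\bigoplus_SW_j^S$, where $W_j^S=W_j\cap W^S$.
For $x\in S$, let $x_j$ be the projection of $p_x$ onto $W_j^S$, and put
$S_j=\{x_j:x\in S\}$. A function $v\in W_j^S$ satisfies
$v(x)=\langle v,x_j\rangle$, so it depends only on $x_j$.

\begin{claim}\label{FACTOR}
The maps $x\mapsto(x_1,\dots,x_J)$ define a factorization of $C$.
\end{claim}

\begin{proof}
Fix $u\in\LL(S)$, and consider the function
\[
\Psi(v)=\log\sum_{x\in S}\pi_u(x)e^{\langle v,p_x\rangle}\qquad(v\in W^S).
\]
Its Hessian at $v$ is $\Sigma_{u+v}$. By (\ref{SIGMA}) and Claim
\ref{BLOCKS}, this is block diagonal with respect to the spaces $W_j^S$.
Since $\Psi(0)=0$, it follows that $\Psi(\sum_jv_j)=\sum_j\Psi(v_j)$ for
$v_j\in W_j^S$. So the joint moment generating function of
$x_1,\dots,x_J$ factors, and these vectors are independent under $\pi_u$.

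The distribution $\pi_u$ has full support and the points $p_x$ are
distinct. Therefore our map is a bijection from $S$ onto $\prod_jS_j$, and
$\pi_u$ is a product function. Taking $u=\log\nu_d$ shows that
$\mu_{2\kappa+d}$ is a product function for $0\le d\le q^2$. By Lemma
\ref{FINITE}, so is every $\mu_d$.

For every $u\in\LL(S)$, the function $e^u$ is proportional to $\pi_u/\pi$,
so it is a product function. By (\ref{CENTER}) and Claim \ref{BLOCKS},
every $h\in\LL(S,T)$ therefore has the form $\sum_jh_j(x_j,y_j)$. In other
words, every attainable matrix on $S\times T$ with positive entries is a
Kronecker product over $j$. This applies to $R_X$, to $R_Y$, and to
$R_X\Omega B\Omega R_Y$. Multiplying by inverses, we see that the
$X\times Y$ block of $B$ is a Kronecker product. Dividing by the product
function $\nu_1$ in both variables, we get the same for $A$. Since
$A\ge0$, we may replace the entries of its factors by their absolute
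values.
\end{proof}

\begin{claim}\label{BINARY}
Every real function of $(x_j,y_j)$ on $S\times T$ is attainable.
\end{claim}

\begin{proof}
Let $0\ne v\in W_j^S$, and put $\lambda(t)=\log\sum_{y\in S}\pi(y)e^{tv(y)}$.
Then $\lambda''>0$ and $\lambda'$ is bounded, so $\lambda'''(t)\ne0$ for
some $t$. By (\ref{SERIES}) with $u=tv$ and $h=h'=v\otimes v$, the matrix
\[
\lambda\bigl(t+av(x)+bv(z)\bigr)
\]
lies in $\LL(S,S)$. Apply $\partial_a^2\partial_b$ at $a=b=0$. This gives
$v^2\otimes v\in\LL(S,S)$, where $v^2$ is the pointwise square. Centering,
we get $(v^2-\langle v,v\rangle)\otimes v\in\MM$. This operator maps $v$
into $W_j$, and so $v^2-\langle v,v\rangle\in W_j^S$.

It follows that $W_j^S$ and the constants on $S$ span an algebra of
functions of $x_j$. This algebra separates the points of $S_j$, so it
consists of all functions of $x_j$. The same holds for $T$. By Claim
\ref{BLOCKS}, the space $\LL(S,T)$ now contains every function of
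$(x_j,y_j)$. So all positive functions of $(x_j,y_j)$ are attainable, and
these are Zariski dense among the real ones.
\end{proof}

Finally, consider functions of $k$ arguments. If $|T_j|=1$ for every side
$T$, there is nothing to prove. Otherwise take a side $T$ and two elements
of $T_j$, and call them $0$ and $1$. Let
$(a^1,\dots,a^k)\in S^1_j\times\dots\times S^k_j$ and $\tau\in\R$. Define
$f_l$ on $S^l\times T$ to be $1$ if $y_j=0$ or $x_j=a^l$, and $0$
otherwise. Choose a function $\phi$ of $y_j$, supported on $\{0,1\}$, such
that $\omega\phi$ has sum $1$ over $\{y:y_j=0\}$ and sum $\tau-1$ over
$\{y:y_j=1\}$. By Claim \ref{BINARY}, the function
\[
\sum_{y\in T}\omega(y)\phi(y_j)\prod_{l=1}^kf_l(x^l,y)
\]
is attainable. On $S^1\times\dots\times S^k$ it equals $\tau$ if
$x^l_j=a^l$ for all $l$, and $1$ otherwise. Every function of the $j$-th
coordinates is a product of functions of this kind. This proves the
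theorem.

\subsection{Proof of Theorem \ref{LOWER}}

Let $\rho\ge2$ be an integer, and let $\RR$ be a finite family of
relations on $[\rho]=\{1,\dots,\rho\}$. An {\it $\RR$-system} is a list of
conditions, each requiring that a tuple of distinct variables belongs to a
relation in $\RR$. Every variable must occur in some condition. We begin
with the usual grouping of variables, as in \cite{LMS,La}.

\begin{claim}\label{SOURCE}
Assume \#SETH, and let $1\le\theta<\rho$. There is an $\RR$ such that the
solutions of $\RR$-systems in $n$ variables cannot be counted in time
$\theta^n$ times a polynomial.
\end{claim}

\begin{proof}
Choose positive integers $a,b$ with $\theta^a<2^b\le\rho^a$. Split the $N$
variables of a $k$-CNF formula into $\lceil N/b\rceil$ groups of size at
most $b$. Encode the assignments of each group injectively by $a$
variables over $[\rho]$. Impose one condition for each group, saying that
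its code is valid, and one for each clause. All arities are at most $ka$,
and the number of solutions is preserved. If the claim failed, we could
count satisfying assignments in time $(\theta^{a/b})^N$ times a polynomial
for every $k$. Since $\theta^{a/b}<2$, this contradicts \#SETH.
\end{proof}

Suppose that there is an algorithm with base $\theta$ less than $c(H)$,
$r(H)$ or $s(H)$, respectively. Factorize every component by Theorem
\ref{PARTIAL}. By the definition of the three numbers, some factor $A_j$
has size, rank or number of maximal bicliques equal to an integer
$\rho>\theta$. Take $\RR$ from Claim \ref{SOURCE}, and let an $\RR$-system
in $n$ variables be given. We compute its number of solutions, in
polynomial time, from numbers $\hom(G,H)$ where $G$ has width $n+O(1)$ and
degrees at most $2\kappa+q^2$. This contradicts the claim. Implied
constants may depend on $H$ and $\RR$.

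\medskip

(a) Let $S$ be a side with $|S_j|=\rho$, and identify $S_j$ with $[\rho]$.
Form a network whose nodes are the variables. For each condition, impose
the indicator of its relation on the $j$-th coordinates. At each node also
impose the function
\[
x\mapsto\Bigl(\sum_{y\in S:\ y_j=x_j}\omega(y)\Bigr)^{-1}\qquad(x\in S).
\]
The value of this network is the number of solutions. Its functions come
from a fixed finite set, and they are attainable by Theorem \ref{PARTIAL}.

Eliminate these functions one after another by Lemma \ref{INTERPOL}, and
then apply Lemma \ref{CONSTANTS}. Each resulting network consists of
gadgets of bounded size, attached to the $n$ variables and the $|D|$ nodes
$v_x$. Listing the gadgets one after another gives a layout with no links
and at most $n+O(1)$ live nodes. Now apply Lemma \ref{GRAPHS}(a).

\medskip

(b), (c) We pass the value of each variable from one condition to the next
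through a link. The distortion caused by the link is undone by inverting a
submatrix, a device used in \cite{CLN,GMNS}. Let $p=1$ in case (b) and
$p=q$ in case (c). For $\xi\in X_j^p$ and $\eta\in Y_j^p$, put
\[
M(\xi,\eta)=\sum L_p(x^1,\dots,x^p,y^1,\dots,y^p)
\prod_{a=1}^p\omega(x^a)\omega(y^a),
\]
where the sum is over all $x^a\in X$ and $y^a\in Y$ with $x^a_j=\xi_a$ and
$y^a_j=\eta_a$. The functions $\omega$ and $\nu_p$ are product functions,
and every factor of $A$ has a positive entry. So up to positive scalings
of rows and columns, $M$ is the matrix $\prod_{a,b}A_j(\xi_a,\eta_b)$.

In case (b), $M$ therefore has rank $\rho$. In case (c), let $(U_l,U'_l)$,
$l\in[\rho]$, be the maximal bicliques. Choose tuples $\xi^l$ and $\eta^l$
whose sets of entries are $U_l$ and $U'_l$. Then $M(\xi^l,\eta^m)\ne0$ if
and only if $U_l\subseteq U_m$. The sets $U_l$ are distinct, so in a
suitable order this submatrix is triangular with nonzero diagonal. In both
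cases there are rational matrices $E$ and $F$ with
\begin{equation}\label{EMF}
EMF=I_\rho .
\end{equation}

Number the conditions $1,\dots,m$. Whenever $t<t'$ are consecutive
conditions containing a given variable, create a link $L_p$ on $2p$ new
nodes. Assign its first half to $t$ and its second half to $t'$. On the
nodes assigned to $t$, impose the function
\[
\Phi_t=\sum_{(z_i)}\ \prod_iF(\eta^i,z_i)\,E(z_i,\xi^i).
\]
Here $i$ runs over the variables of condition $t$, and $(z_i)$ over the
tuples satisfying it. The tuples $\eta^i$ and $\xi^i$ consist of the
$j$-th coordinates on the second half and on the first half belonging to
$i$ and assigned to $t$. If such a half does not exist, its factor is
omitted. We let $\Phi_t$ vanish unless first halves take values in $X$ and
second halves in $Y$.

By (\ref{EMF}), summing over the nodes of a link gives $1$ if the values
$z_i$ at its two ends agree, and $0$ otherwise. So the value of the
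network is the number of solutions. The functions $\Phi_t$ come from a
fixed finite set and are attainable by Theorem \ref{PARTIAL}. Eliminate
them by Lemmas \ref{INTERPOL} and \ref{CONSTANTS}.

Lay out each resulting network as follows. For $t=1,\dots,m$, list the
second halves assigned to $t$, then the gadgets replacing $\Phi_t$ one
after another, and then the first halves assigned to $t$. Put the gadget
from Lemma \ref{CONSTANTS} at the end. At every gap there is at most one
open link for each variable. A live node is assigned to the current
condition, or lies in the current gadget, or is one of the $v_x$. So there
are $O(1)$ live nodes, and parts (b) and (c) of Lemma \ref{GRAPHS} finish
the proof.

\subsection{Proof of Theorem \ref{UPPER}}

We may assume that $G$ is connected. Every nonzero term of
(\ref{REDUCED}) then maps $G$ into one component. If this component is
bipartite, then so is $G$, and there are two ways to assign the sides to
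the color classes of $G$. Fix the component, this assignment if there is
one, and a factorization that is optimal for the width in question.

The corresponding part of (\ref{REDUCED}) is a product $\prod_jZ_j$. Here
$Z_j$ is a sum of the same form, with matrix $A_j$, in which each node
ranges over its own set $X_j$ or $Y_j$. Its nodeweights are the factors of
the functions $\mu_d$, which can be computed in polynomial time. So it
suffices to compute a single $Z_j$.

\medskip

For treewidth we use the usual dynamic program \cite{DST}. Its tables have
at most $c(H)^{w+1}$ entries.

\medskip

For cutwidth we use the rank, as in \cite{GMNS}. Write
$A_j(x,y)=\sum_{l=1}^ra_l(x)b_l(y)$ with $r\le r(H)$. Then $Z_j$ becomes a
sum over assignments of an index $l$ to every edge. Scan the nodes in
order, and keep a table indexed by the assignments to the edges in the
current cut. To pass a node, fix its value. Its contribution is then a
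product of functions of single edges. So we can sum out the edges ending
there one at a time, and then add the edges starting there one at a time.
Finally, add up the results over the values of the node. No table has more
than $r^w$ entries.

\medskip

For clique-width we count with states of the kind used in \cite{GHKOS}.
Since the edgeweights are $0$ or $1$, parallel nodes have equal rows. So
in (\ref{REDUCED}) we may replace $A$ by the indicator of its support, and
every $\mu_d$ by $\mu_0$. Then $Z_j$ is a nodeweighted count of
homomorphisms into the support of $A_j$.

For a nonempty subset $U$ of $X_j$ or $Y_j$, let $N(U)$ be its set of
common neighbors. If $N(U)\ne\emptyset$, call $N(N(U))$ the {\it closure}
of $U$. The closed sets on either side correspond to the maximal
bicliques, so there are at most $s(H)$ of them.

Call a nonempty label class of a subexpression {\it active} if a later
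operation joins it to a nonempty class. Its nodes have a common neighbor
in $G$. Hence they are assigned the same side, and only maps under which
its image has a closure are relevant. For each choice of closed sets for
the active classes, store the total weight of the homomorphisms from the
current graph under which the images of the classes have these closures.
The table has at most $s(H)^w$ entries.

At a join of two nonempty classes, keep the entries in which their two
closed sets form a biclique. Then sum over the classes that cease to be
active. When two active classes are merged, replace their closed sets by
the closure of the union, and discard the entry if there is none.

At a disjoint union, first pass to the tables that count the maps sending
each active class {\it into} its closed set. This applies the inclusion
matrix of the closed sets, which is invertible, in each coordinate
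separately. It takes $O(w\,s(H)^{w+1})$ arithmetic operations. The new
tables of the two parts multiply entrywise, where a table is constant in
the coordinate of a class that is empty in that part. Then transform back.
All numbers that occur have polynomial length, which completes the proof.

\begin{thebibliography}{99}

\bibitem{BG}
A.~Bulatov and M.~Grohe: The complexity of partition functions,
{\it Theoret.\ Comput.\ Sci.} {\bf 348} (2005), 148--186.

\bibitem{CT}
J.-Y.~Cai and Z.~Tang: Entrywise logarithmic matrix algebra and dichotomy
of planar graph homomorphisms, arXiv:2610.00828.

\bibitem{CLN}
R.~Curticapean, N.~Lindzey and J.~Nederlof: A tight lower bound for
counting Hamiltonian cycles via matrix rank, {\it Proc.\ SODA} (2018).

\bibitem{DST}
J.~D\'{\i}az, M.~Serna and D.M.~Thilikos: Counting $H$-colorings of
partial $k$-trees, {\it Theoret.\ Comput.\ Sci.} {\bf 281} (2002),
291--309.

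\bibitem{DG}
M.~Dyer and C.~Greenhill: The complexity of counting graph homomorphisms,
{\it Random Structures Algorithms} {\bf 17} (2000), 260--289; corrigendum,
{\bf 25} (2004), 346--352.

\bibitem{FMR}
J.~Focke, D.~Marx and P.~Rz\k{a}\.zewski: Counting list homomorphisms from
graphs of bounded treewidth: tight complexity bounds, {\it Proc.\ SODA}
(2022).

\bibitem{GHKOS}
R.~Ganian, T.~Hamm, V.~Korchemna, K.~Okrasa and K.~Simonov: The
fine-grained complexity of graph homomorphism parameterized by
clique-width, {\it Proc.\ ICALP} (2022).

\bibitem{GCD}
A.~Govorov, J.-Y.~Cai and M.~Dyer: A dichotomy for bounded degree graph
homomorphisms with nonnegative weights, {\it J.~Comput.\ Syst.\ Sci.}
{\bf 132} (2023), 1--15.

\bibitem{GMNPR}
C.~Groenland, I.~Mannens, J.~Nederlof, M.~Piecyk and P.~Rz\k{a}\.zewski:
Towards tight bounds for the graph homomorphism problem parameterized by
cutwidth via asymptotic matrix parameters, {\it Proc.\ ICALP} (2024).

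\bibitem{GMNS}
C.~Groenland, I.~Mannens, J.~Nederlof and K.~Szil\'agyi: Tight bounds for
counting colorings and connected edge sets parameterized by cutwidth,
{\it Proc.\ STACS} (2022).

\bibitem{IP}
R.~Impagliazzo and R.~Paturi: On the complexity of $k$-SAT,
{\it J.~Comput.\ Syst.\ Sci.} {\bf 62} (2001), 367--375.

\bibitem{La}
M.~Lampis: Finer tight bounds for coloring on clique-width,
{\it SIAM J.~Discrete Math.} {\bf 34} (2020), 1538--1558.

\bibitem{LM}
C.~Liu and B.~Meng: A dichotomy for planar graph homomorphisms with
nonnegative weights, arXiv:2610.05412.

\bibitem{LMS}
D.~Lokshtanov, D.~Marx and S.~Saurabh: Known algorithms on graphs of
bounded treewidth are probably optimal, {\it ACM Trans.\ Algorithms}
{\bf 14} (2018), Article 13.

\bibitem{LL}
L.~Lov\'asz: The rank of connection matrices and the dimension of graph
algebras, {\it European J.~Combin.} {\bf 27} (2006), 962--970.

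\bibitem{LSz}
L.~Lov\'asz and B.~Szegedy: Contractors and connectors of graph algebras,
{\it J.~Graph Theory} {\bf 60} (2009), 11--30.

\bibitem{OR}
K.~Okrasa and P.~Rz\k{a}\.zewski: Fine-grained complexity of the graph
homomorphism problem for bounded-treewidth graphs,
{\it SIAM J.~Comput.} {\bf 50} (2021), 487--508.

\end{thebibliography}
\end{document}
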